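\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\al}{\alpha}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\numberwithin{equation}{section}
\parindent=0pt
\parskip=3pt
\frenchspacing

\title[A direct proof of the sharp sup + inf inequality]{A direct proof of the sharp Harnack-type inequality for conformal metrics with positive Gaussian curvature and conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bartolucci and Cosentino recently proved the sharp sup + inf inequality for conformal metrics with positive Lipschitz curvature and a conical singularity of positive order. We give a short, self-contained proof of their theorem. It uses no blow up analysis, no classification or quantization result, and no earlier sup + inf inequality. Moving planes give a disk in which the solution is stable, stability bounds the oscillation in a smaller disk, and the minimum principle handles its exterior. The inequalities of Brezis--Li--Shafrir and of Tarantello are obtained along the way.
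\end{abstract}

\maketitle

{\bf Keywords}: singular Liouville equation, conical singularities, sup + inf inequality, moving planes, stable solutions.

\section{Introduction}

Let $\om\subset\mathbb C$ be a bounded open set containing the origin, regarded as a coordinate patch of a Riemann surface. The metric $|z|^{2\al}e^{u}|dz|^2$, with $u$ continuous, has a conical singularity of order $\al$ at $z=0$. The regular part $e^u$ of its conformal factor and its Gaussian curvature $K$ are related by
\begin{equation}\label{eq}
-\Delta u=2|z|^{2\al}Ke^{u}\quad\text{in }\om .
\end{equation}
We always assume that
\begin{equation}\label{K}
0<a\le K\le b<+\infty,\qquad \|\nabla K\|_{L^\infty}\le L,
\end{equation}
and we look for an upper bound on $\sup_{\om_0}u+\inf_\om u$, for $\om_0\Subset\om$, which holds for all solutions.

In the regular case $\al=0$ this question goes back to Brezis and Merle \cite{bm}. It was answered by Shafrir \cite{S} for constant $K$, and by Brezis, Li and Shafrir \cite{bls} under \eqref{K}, by means of blow up analysis and moving planes. Weaker conditions on $K$ are treated in \cite{cl}. For recent work on the $n$-Laplacian see \cite{EL}.

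In the singular case, orders $\al\in(-1,0)$ are covered by \cite{B2}, \cite{Cos}. For $\al>0$, Bartolucci, Chen, Lin and Tarantello \cite{bcct} obtained the bound for solutions with controlled mass and boundary oscillation, and Tarantello \cite{T1} proved that $u(0)+\inf_\om u\le C$ for all solutions. The full inequality, listed as an open problem in \cite[\S 5.5.3]{T2}, has just been established by Bartolucci and Cosentino \cite[Theorem 1.4]{BC}. Our purpose is to give a simpler proof of their result. We state it so as to include $\al=0$ and to display the dependence on $\om_0$.

\begin{theorem}[\cite{BC}; \cite{bls} for $\al=0$]\label{main}
Let $\al\in[0,+\infty)$. There is $C>0$, depending only on $\al,a,b,L$, with the following property. If $K$ satisfies \eqref{K}, $u$ is a distributional solution of \eqref{eq} and $\om_0\Subset\om$, then
\begin{equation}\label{supinf}
\sup_{\om_0}u+\inf_{\om}u\le C-4(1+\al)\log d,\qquad d=\min\{1,\operatorname{dist}(\om_0,\partial\om)\}.
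\end{equation}
\end{theorem}

We write $D_r(x)$ for the open disk of center $x$ and radius $r$, with $D_r=D_r(0)$ and $D=D_1$, and we set
\[
\beta=1+\al,\qquad A=1+L/a,\qquad f=2|z|^{2\al}Ke^u .
\]
The letter $C$ stands for positive constants depending only on $\al,a,b,L$. For a distributional solution it is understood that $u,f\in L^1_{\rm loc}(\om)$. We recall from \cite{bm} that $u,\Delta u\in L^1_{\rm loc}$ implies $e^{|u|}\in L^p_{\rm loc}$ for all $p<\infty$. Hence $u\in C^2(\om)$ by elliptic regularity. Apart from this qualitative fact, only textbook results are used below. We also note that, for $0<r\le1$, the function
\begin{equation}\label{scal}
u_r(z)=u(rz)+2\beta\log r
\end{equation}
solves \eqref{eq} with curvature $K(rz)$, which still satisfies \eqref{K}.

\medskip

The proof in \cite{BC} is by contradiction. The inequalities of \cite{bls} and \cite{T1} reduce the problem to a sequence of solutions concentrating near the cone point. Green function estimates at an intermediate scale then control the mass and the oscillation of the rescaled sequence. This makes available the concentration-compactness and quantization theorems of \cite{bt} and the pointwise estimates of \cite{yy}, and the moving plane argument of \cite{bcct} gives the contradiction.

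Here we apply the moving planes first, to a single solution in $\ov D$. Let $m=\min_{\ov D}u$. We obtain a radius $\lm$, defined by an explicit equation, such that $z\cdot\nabla u+2\beta-A|z|$ is positive in $D_\lm$. Two observations then replace the whole blow up analysis. The first is that this positive function is a supersolution of the linearized equation. So $u$ is stable in $D_\lm$, and this leads to
\[
m-4\beta\log\lm-C\le u\le -2\beta\log\lm+C\quad\text{in }D_{\lm/4}.
\]
In particular $u+m\le C$ in $D_{\lm/4}$, which already settles the regular case. The second is that $u+4\beta\log|z|$ is superharmonic away from the origin. The lower bound therefore extends to $u\ge m-4\beta\log|z|-C$ outside $D_{\lm/4}$. This gain is exactly what is lost when the regular inequality is applied in a disk $D_{|x|/2}(x)$.

The individual tools are known. The auxiliary function and the reflection argument of Section \ref{sec2} come from \cite{bls} and, with the weight, from \cite{bcct}; see also \cite{T1} and the appendix of \cite{BC}. Deducing oscillation bounds from reflection inequalities is a familiar idea when the center of reflection is free to move (see \cite{LL}), whereas here it stays at the cone point. The passage from a positive supersolution to stability is classical, see for example \cite{FS}. The exponential test function of Section \ref{sec3} is that of Crandall and Rabinowitz \cite{CR}, localized as in \cite{Fa}. The rescaling which gives \eqref{reg} and the reduction to the unit disk are as in \cite{BC}.

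\medskip

Applying Theorem \ref{main} to $u+\log(2\kappa)$, and taking exponentials in \eqref{supinf}, we also recover Theorem 1.2 and Corollary 1.5 of \cite{BC}. The former is given a separate, complex analytic proof there.

\begin{corollary}[\cite{BC}]
In the setting of Theorem \ref{main}, if $K\equiv\kappa>0$ then
\[
\sup_{\om_0}u+\inf_\om u\le C_\al-4(1+\al)\log d-2\log(2\kappa),
\]
where $C_\al$ depends only on $\al$. For any $K$ satisfying \eqref{K},
\[
\Big(\sup_{\om_0}e^u\Big)\cdot\Big(\inf_\om e^u\Big)\le C\,d^{-4(1+\al)} .
\]
\end{corollary}

Section \ref{sec2} contains the moving plane argument and Section \ref{sec3} the oscillation estimate. They are combined in Section \ref{sec4} to prove Theorem \ref{main}.

\section{A monotonicity lemma}\label{sec2}

\begin{lemma}\label{lem:mono}
Let $u\in C^2(\ov D)$ solve \eqref{eq} in $D$ and let $m=\min_{\ov D}u$. There is $\lm\in(0,1)$ such that
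\begin{equation}\label{lambda}
\max_{\ov D_{\lm^2}}u+4\beta\log\lm=m-A,
\end{equation}
and for this $\lm$ we have
\begin{equation}\label{mono}
z\cdot\nabla u+2\beta-A|z|>0\quad\text{in }D_\lm .
\end{equation}
\end{lemma}

\begin{proof}
The left hand side of \eqref{lambda} is continuous in $\lm$, tends to $-\infty$ as $\lm\to0$ and is at least $m$ at $\lm=1$. So $\lm$ exists. On the cylinder $(-\infty,0]\times S^1$ let
\[
w(t,\theta)=u(e^{t+i\theta})+2\beta t-Ae^t .
\]
Then $\partial_tw$ is the left hand side of \eqref{mono} at $z=e^{t+i\theta}$, and
\begin{equation}\label{cyl}
-\Delta w=2K(e^{t+i\theta})e^{Ae^t}e^{w}+Ae^t .
\end{equation}
Since $|\nabla K|\le AK$, the right hand side is nondecreasing in each of the variables $t$ and $w$. For $\mu\le\log\lm$ and $\mu\le t\le0$ set
\[
w_\mu(t,\theta)=w(t,\theta)-w(2\mu-t,\theta),\qquad
q_\mu(t,\theta)=\int_{-1}^1\partial_tw\big(\mu+s(t-\mu),\theta\big)\,ds .
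\]
Thus $w_\mu=(t-\mu)q_\mu$, and $Q(\mu)=\min_{[\mu,0]\times S^1}q_\mu$ is continuous in $\mu$. As $q_\mu(\mu,\theta)=2\partial_tw(\mu,\theta)$ and \eqref{mono} is obvious at $z=0$, it suffices to show that $Q>0$ on $(-\infty,\log\lm]$.

First, $Q$ is positive somewhere. As $t\to-\infty$ we have $\partial_tw\to2\beta$ and $w\to-\infty$, uniformly in $\theta$. Choose $T<0$ with $\partial_tw>0$ for $t\le T$, and then $\mu<T$ with $\sup_{t\le\mu}w<\min_{T\le t\le0}w$. The first choice gives $q_\mu>0$ for $t\le T$, and the second gives $q_\mu>0$ for $t\ge T$.

Second, $Q$ never vanishes. Suppose that $Q(\mu)\ge0$. Then $w_\mu\ge0$, so $w_\mu$ is superharmonic in $(\mu,0)\times S^1$ by \eqref{cyl}. Moreover, by \eqref{lambda},
\[
w_\mu(0,\theta)\ge m-A-\max_{\ov D_{\lm^2}}u-4\beta\log\lm+Ae^{2\mu}=Ae^{2\mu}>0 .
\]
The strong maximum principle gives $w_\mu>0$ for $t>\mu$, and the Hopf lemma gives $q_\mu=\partial_tw_\mu>0$ at $t=\mu$. Hence $Q(\mu)>0$.
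\end{proof}

\section{A priori estimates for monotone solutions}\label{sec3}

\begin{lemma}\label{lem:osc}
Let $u\in C^2(D)$ solve \eqref{eq} in $D$. Assume that, for some $\tau\ge0$,
\[
|\nabla K|\le\tau K\quad\text{and}\quad \psi:=z\cdot\nabla u+2\beta-\tau|z|>0\quad\text{in }D.
\]
Then $|u-u(0)|\le C$ in $\ov D_{1/4}$, and $u(0)\le C$.
\end{lemma}

\begin{proof}
We first show that $u$ is stable. Since $f\in W^{1,1}_{\rm loc}(D)$ and $\Delta|z|\ge0$, we have, in the sense of distributions,
\[
-\Delta\psi\ge 2f+z\cdot\nabla f=f\Big(2\beta+z\cdot\nabla u+\frac{z\cdot\nabla K}{K}\Big)\ge f\psi .
\]
The function $\psi$ is positive and locally Lipschitz, so we may test this inequality with $\varphi^2/\psi$, for any $\varphi\in C^1_c(D)$. This gives
\begin{equation}\label{stab}
\int f\varphi^2\le\int\Big(2\frac{\varphi}{\psi}\nabla\psi\cdot\nabla\varphi-\frac{\varphi^2}{\psi^2}|\nabla\psi|^2\Big)\le\int|\nabla\varphi|^2 .
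\end{equation}
In particular, taking for $\varphi$ a fixed cutoff function,
\begin{equation}\label{mass}
\int_{D_{3/4}}f\le C .
\end{equation}

Next we bound $f$ in $L^2$. Fix $\eta\in C^\infty_c(D_{3/4})$ with $\eta=1$ in $D_{1/2}$, and take $\varphi=\eta e^{u/2}$. Then
\[
|\nabla\varphi|^2=e^u\Big(|\nabla\eta|^2+\eta\nabla\eta\cdot\nabla u+\tfrac14\eta^2|\nabla u|^2\Big)
\le e^u|\nabla\eta|^2+\tfrac12\nabla u\cdot\nabla(\varphi^2).
\]
By the equation, $\int\nabla u\cdot\nabla(\varphi^2)=\int f\varphi^2$. Hence \eqref{stab} yields $\int f\varphi^2\le2\int e^u|\nabla\eta|^2$. Now $f\le2be^u$ in $D$, while $e^u\le Cf$ on the support of $\nabla\eta$, where $|z|\ge\frac12$. Therefore, by \eqref{mass},
\begin{equation}\label{L2}
\int_{D_{1/2}}f^2\le2b\int f\varphi^2\le C\int_{D_{3/4}}f\le C .
\end{equation}

Finally, write $u=p+h$, where
\[
p(z)=-\frac1{2\pi}\int_{D_{1/2}}\log|z-y|\,f(y)\,dy
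\]
is of class $C^1$ and $h$ is harmonic in $D_{1/2}$. By \eqref{L2}, the Cauchy--Schwarz inequality and Fubini's theorem, $\|p\|_{L^\infty(D)}+\|\nabla p\|_{L^1(D)}\le C$. The function $g=z\cdot\nabla h$ is harmonic in $D_{1/2}$ and vanishes at $0$, so its integral over $D_{1/2}$ is zero. Since $\psi>0$, its negative part satisfies $g^-\le2\beta+|\nabla p|$. Thus
\[
\int_{D_{1/2}}|g|=2\int_{D_{1/2}}g^-\le C .
\]
The interior estimates for harmonic functions give $|\nabla g|\le C$ in $\ov D_{1/4}$, and so $|g(z)|\le C|z|$ there. In other words, the radial derivative of $h$ is bounded by $C$. It follows that $|u-u(0)|\le C$ in $\ov D_{1/4}$. Inserting this in \eqref{mass} we find $e^{u(0)}\int_{D_{1/4}}|z|^{2\al}\le C$, that is, $u(0)\le C$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}

The two lemmas give the following proposition. It will be used twice, once with the given $\al$ and once with $\al=0$.

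\begin{proposition}\label{prop}
Let $\al\ge0$, let $u\in C^2(\ov D)$ solve \eqref{eq} in $D$ and let $m=\min_{\ov D}u$. There is $\rho\in(0,\frac14)$ such that
\begin{align}
u+m&\le C\quad\text{in }\ov D_\rho,\label{in}\\
\min_{\ov D_r}u&\ge m-4\beta\log r-C\quad\text{for }\rho\le r\le1.\label{out}
\end{align}
\end{proposition}

\begin{proof}
Take $\lm$ from Lemma \ref{lem:mono} and let $\rho=\lm/4$. By \eqref{mono}, Lemma \ref{lem:osc} applies to the function $u_\lm$ in \eqref{scal}, with $\tau=\lm A$. Hence
\begin{equation}\label{upper}
|u-u(0)|\le C\ \text{ in }\ov D_\rho,\qquad u(0)+2\beta\log\lm\le C .
\end{equation}
We also have
\begin{equation}\label{lower}
m\le u(0)+4\beta\log\lm+C .
\end{equation}
Indeed, if $\lm\le\frac14$ then $\lm^2\le\rho$, and \eqref{lower} follows from \eqref{lambda} and \eqref{upper}. If $\lm>\frac14$, it follows from $m\le u(0)$.

By \eqref{upper} and \eqref{lower}, in $\ov D_\rho$ we have $u+m\le2\big(u(0)+2\beta\log\lm\big)+C\le C$, which is \eqref{in}.

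The function $u+4\beta\log|z|$ is superharmonic in the annulus $\rho<|z|<1$. It is at least $m$ on $|z|=1$ and, by \eqref{upper} and \eqref{lower}, at least $m-C$ on $|z|=\rho$. So it is at least $m-C$ in the whole annulus. This proves \eqref{out}, because the superharmonic function $u$ attains its minimum over $\ov D_r$ on $\partial D_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with disks which avoid the origin. Let $0<s\le\min\{1,|x|/2\}$ and $\ov{D_s(x)}\subset\om$. The function $v(z)=u(x+sz)+2\log s+2\al\log|x|$ solves
\[
-\Delta v=2\widehat Ke^v\ \text{ in }D,\qquad \widehat K(z)=\Big(\frac{|x+sz|}{|x|}\Big)^{2\al}K(x+sz).
\]
The ratio $|x+sz|/|x|$ lies in $[\frac12,\frac32]$ and is $\frac12$-Lipschitz. So $\widehat K$ satisfies \eqref{K} with constants depending only on $\al,a,b,L$. By \eqref{in}, with $0$ in place of $\al$, we have $v(0)+\min_{\ov D}v\le C$, that is,
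\begin{equation}\label{reg}
u(x)+\min_{\ov{D_s(x)}}u\le C-4\log s-4\al\log|x| .
\end{equation}

Next we show that, if $\ov D\subset\om$ and $m=\min_{\ov D}u$, then
\begin{equation}\label{disk}
u(x)+m\le C\quad\text{for }|x|\le\tfrac12 .
\end{equation}
Let $\rho$ be as in Proposition \ref{prop}. For $|x|\le\rho$ this is \eqref{in}. For $\rho<|x|\le\frac12$ we use \eqref{out} with $r=2|x|$, and then \eqref{reg} with $s=|x|/2$. Since $D_s(x)\subset D_r$, we obtain
\[
u(x)+m\le u(x)+\min_{\ov{D_s(x)}}u+4\beta\log|x|+C\le C .
\]

Finally, let $\om$ be arbitrary and $x\in\om_0$, so that $D_d(x)\subset\om$. If $|x|\le d/4$, then $\ov D_{d/2}\subset\om$ and we apply \eqref{disk} to $u_{d/2}$ at the point $2x/d$. If $|x|>d/4$, we apply \eqref{reg} with $s=d/8$. In both cases
\[
u(x)+\inf_\om u\le C-4\beta\log d,
\]
which proves \eqref{supinf}.
\end{proof}

\end{document}
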